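\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Short steps and small fluctuations in entropic dynamics: a sharp threshold for quantum universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Entropic Dynamics (ED) motion is built from maximum entropy steps of duration $\Delta t$, with fluctuations controlled by a multiplier $\alpha'$. Bartolomeo and Caticha argued that all values of $\alpha'$ yield the same quantum dynamics, and that Bohmian mechanics is reached by taking first $\Delta t\to0$ and then $\alpha'\to\infty$. We determine the Sobolev regularity at which the two limits can be taken freely. For every wave function in $H^2$, with arbitrary nodes and with Coulomb interactions allowed, the accumulated steps reproduce $|\Psi|^2$ in total variation. The error bound is explicit and stays uniform as $\alpha'\to\infty$. The paths converge to the Bohmian ones however the two limits are combined, at the rate $\Delta t^{1/2}+\alpha'^{-1/2}$ in probability. The exponent $2$ is sharp. For generic free states in $H^s$, $1\le s<2$, the Born rule still emerges at fixed $\alpha'$. But if $\alpha'$ grows faster than $\Delta t^{-s/(2-s)}$ by any power, then along suitable sequences of time steps all the probability collapses onto any prescribed curve. In particular, the later version of ED with differentiable trajectories gives the Born rule for all $H^2$ states and fails to do so for generic free states of finite energy.
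\end{abstract}

\section{Introduction}

Entropic Dynamics (ED) obtains the motion of particles from the method of maximum entropy \cite{Caticha2011,CBR}. Its basic object is the probability of one short step. Time counts these steps, and the quantum probability $|\Psi|^2$ is supposed to result from their accumulation.

Bartolomeo and Caticha \cite{BC} observed that the step contains a multiplier $\alpha'$ which sets the size of the fluctuations but drops out of the Schr\"odinger equation. The models with different $\alpha'$ thus form a universality class, with Bohmian mechanics at $\alpha'=\infty$. They warned that this limit is singular, and that the duration $\Delta t$ of the steps must be sent to zero first. A later version of ED \cite{Caticha2019} instead takes the limits together, with $\alpha'\propto\Delta t^{-2}$. In both treatments the passage from steps to a differential equation is formal and treats the drift as smooth. The drift, however, diverges at the nodes of $\Psi$.

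Much is known once time is already continuous. The freedom to change the diffusion constant in Nelson's mechanics \cite{Nelson} was found by Davidson \cite{Davidson}; see also \cite{BohmHiley,Bacciagaluppi}. Carlen \cite{Carlen} constructed Nelson's diffusion for states of finite energy, and Bohmian trajectories exist globally for sufficiently smooth states \cite{Berndl,TT}. These results do not control the accumulation of finite steps. Simulations show that such steps cross nodes and occasionally produce very large jumps \cite{Hardel,Carosso}.

Mathematically the ED steps form an Euler--Maruyama scheme. The closest estimates we know for rough drifts without noise are those of \cite{Cortopassi,Ciampa}. They give logarithmic rates for bounded Sobolev fields with controlled divergence, in general after smoothing the field. The quantum drift is unbounded, so is its divergence, and ED does not smooth it. With noise one can use Girsanov's theorem \cite{Dalalyan,Chen}, but its bound is proportional to $\alpha'$ and gives no uniform control of the Bohmian limit.

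The purpose of this paper is to find when universality holds uniformly and when the order of the limits matters. The answer is set by the Sobolev space $H^2$, which for the usual Hamiltonians consists of the states whose energy has finite variance. For these states we prove an error bound for the Born rule that is uniform up to $\alpha'=\infty$ (statement A), and convergence of the paths in every joint limit (statement B). For rougher states of finite energy the order prescribed in \cite{BC} still gives the Born rule (statement C), but a joint limit can give any trajectory whatsoever (statement D).

The main results are A, B and D. Statement C is an adaptation of the Girsanov argument, included for the comparison. The use of maximal functions to compare trajectories is due to Crippa and De Lellis \cite{CDL}, and was developed for diffusions in \cite{CJ}. Tracking densities through the Jacobian of a step is also the method of \cite{Li}, in the setting of generative models. The new ingredients are a one-step estimate that holds across nodes, and a construction that steers the steps by small changes of the initial state.

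\section{Entropic Dynamics at finite $\Delta t$}

We recall what we need from \cite{BC}. For $N$ particles with mass tensor $m_{AB}$ the maximum entropy step is Gaussian. Its mean is $\tilde\eta\,m^{AB}\partial_B\phi\,\Delta t$ and its covariance is $(\tilde\eta/\alpha')m^{AB}\Delta t$, where $\phi$ is the drift potential and $\tilde\eta$ is a constant. The potential $\phi$ is updated so that
\[
\Psi=\rho^{1/2}e^{i\Phi/\hbar},\qquad \Phi=\tilde\eta\phi-\frac{\tilde\eta}{\alpha'}\log\rho^{1/2},
\]
obeys the Schr\"odinger equation. We multiply each coordinate by $(m_n/\hbar)^{1/2}$, absorb $\hbar$ into $V$, and set
\[
d=3N,\qquad h=\Delta t,\qquad \eps=\frac{\tilde\eta}{\hbar\alpha'} .
\]
Then $i\partial_t\Psi=-\frac12\nabla^2\Psi+V\Psi$ on $\mathbb R^d$, and the drift velocity is
\begin{equation}
b=\im w+\eps\re w=\re(cw),\qquad w=\frac{\nabla\Psi}{\Psi},\qquad c=\eps-i .
\end{equation}
We put $w=0$ on the nodes and write $\rho_t=|\Psi_t|^2$. Nelson's value is $\eps=1$ and Bohm's is $\eps=0$.

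At the instants $t_k=kh\le T$ the configurations form a Markov chain,
\begin{equation}
Y_{k+1}=Y_k+h\,b_{t_k}(Y_k)+\sqrt\eps\,(W_{t_{k+1}}-W_{t_k}),\qquad Y_0\sim\rho_0, \label{chain}
\end{equation}
where $W$ is a Wiener process independent of $Y_0$.\footnote{We fix Borel representatives of all functions. The results hold for every such choice.} Let $P_k$ be the transition kernel and $p_k$ the law of $Y_k$. Throughout, the constraints at time $t_k$ are read off the exact solution $\Psi$; their own update is not discretized. The question is whether the probabilities $p_k$ that ED then generates agree with the $\rho_{t_k}$ that were assumed.

\paragraph{Regular states}
We call a normalized solution \emph{regular} if it belongs to $C([0,T];H^2)\cap C^1([0,T];L^2)$. If the Hamiltonian is self-adjoint with domain $H^2$, as it is for Coulomb systems \cite{Kato}, this means just that $\Psi_0\in H^2$. Let $B\ge1$ bound $\|\Psi_t\|_{H^2}$ and $\|\partial_t\Psi_t\|_2$, and define
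\begin{equation}
\omega(\delta)=\sup_{|z|\le\delta,\ |t'-t|\le\delta^2}\|\nabla^2\Psi_{t'}(\cdot+z)-\nabla^2\Psi_t\|_2 .
\end{equation}
Since $t\mapsto\nabla^2\Psi_t$ is continuous on a compact interval, $\omega(\delta)\to0$ as $\delta\to0$. Interpolation between $L^2$ and $H^2$ gives
\begin{equation}
\|\Psi_{t'}-\Psi_t\|_2\le B|t'-t|,\qquad\|\nabla\Psi_{t'}-\nabla\Psi_t\|_2\le CB|t'-t|^{1/2}. \label{time}
\end{equation}
Until further notice $C$ denotes constants that depend only on $d$.

\paragraph{The exact process}
For every $\eps$ the continuity equation can be written as
\begin{equation}
\partial_t\rho=-\im(\bar\Psi\nabla^2\Psi)=\tfrac12\eps\nabla^2\rho-\nabla\cdot(\rho b). \label{FP}
\end{equation}
We shall use the superposition principle \cite[Theorem 2.5]{Trevisan}. If a weakly continuous family of probability densities solves the Fokker--Planck equation in (\ref{FP}) as a distribution, and $\int_0^T\!\int\rho|b|<\infty$, then some filtered probability space carries a continuous adapted process $X$ and a Wiener process $W$ with
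\begin{equation}
X_t=X_0+\int_0^tb_{t'}(X_{t'})\,dt'+\sqrt\eps\,W_t,\qquad X_t\sim\rho_t\ \text{ for all }t. \label{exact}
\end{equation}
For $\eps=0$ we simply adjoin an independent $W$. The principle applies whenever $\Psi$ is continuous in $H^1$. We call $X$ an \emph{exact process}. At $\eps=0$ its paths solve the Bohmian guidance equation.

\section{The drift near the nodes}

We need to know how rapidly $w$ can vary, and how much probability lies where it varies rapidly.

Let $\Psi$ and $\Psi'$ be normalized, with $H^2$ norms at most $B$. Set $g=M(|D^2\Psi|+|D^2\Psi'|)$, where $D^2$ is the Hessian and $M$ is the Hardy--Littlewood maximal operator. Then $\|g\|_2\le CB$ and $|D^2\Psi|\le g$ almost everywhere. For $x,y$ outside a null set and $r=|x-y|$, the pointwise Sobolev inequalities \cite{BH,Bojarski} state that
\begin{align}
|\nabla\Psi(x)-\nabla\Psi(y)|&\le Cr\,[g(x)+g(y)],\label{BH1}\\
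|\Psi(y)-\Psi(x)-(y-x)\cdot\nabla\Psi(x)|&\le Cr^2[g(x)+g(y)],\label{BH2}
\end{align}
and likewise for $\Psi'$. Away from the nodes define
\[
\Lambda=|w|^2+\frac g{|\Psi|},\qquad\Theta=\frac{|\nabla(\Psi-\Psi')|+|w|\,|\Psi-\Psi'|}{|\Psi|},
\]
and define $w',\Lambda',\Theta'$ by exchanging $\Psi$ and $\Psi'$. Recall that $\nabla\Psi=0$ almost everywhere on the nodes. We therefore read $\rho\Lambda=|\nabla\Psi|^2+g|\Psi|$ as zero there.

\paragraph{A local Lipschitz constant}
We claim that, off the nodes and off a null set,
\begin{equation}
|w(x)-w'(y)|\le Cr\,[\Lambda(x)+\Lambda'(y)]+\Theta(x)+\Theta'(y). \label{Lip}
\end{equation}
By symmetry assume $|\Psi(x)|\ge|\Psi'(y)|$. Let $a$ be the larger of $|w(x)|$ and $|w'(y)|$. If $ra\ge1$ the left side is at most $2a\le2ra^2$, and we are done. If $ra<1$ we use the identity
\[
w(x)-w'(y)=\frac{\nabla\Psi(x)-\nabla\Psi'(y)}{\Psi(x)}+w'(y)\,\frac{\Psi'(y)-\Psi(x)}{\Psi(x)} .
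\]
By (\ref{BH1}) and (\ref{BH2}) the two numerators are bounded, respectively, by
\begin{gather*}
Cr[g(x)+g(y)]+|\nabla(\Psi-\Psi')(y)|,\\
r|\nabla\Psi(x)|+Cr^2[g(x)+g(y)]+|(\Psi-\Psi')(y)| .
\end{gather*}
In the terms evaluated at $y$ we may replace the denominator $|\Psi(x)|$ by $|\Psi'(y)|$. Together with $r|w'(y)|<1$ and $|w(x)||w'(y)|\le a^2$ this proves (\ref{Lip}). When $\Psi'=\Psi$ the $\Theta$ terms vanish.

\paragraph{The weight of the singular region}
First take $\Psi$ smooth with compact support. For $R,\kappa>0$ put
\[
n=\re(\bar\Psi\nabla\Psi),\qquad q=|\nabla\Psi|,\qquad S=(q^2+R^2\rho+\kappa)^{1/2}.
\]
The field $nq/S$ is Lipschitz with compact support, and
\[
\nabla\cdot\frac{nq}S=\frac{q^3}S-\frac{R^2q|n|^2}{S^3}+\frac qS\re(\bar\Psi\nabla^2\Psi)+\frac{n\cdot\nabla q}S\Big(1-\frac{q^2}{S^2}\Big).
\]
Since $|n|\le|\Psi|q$, the first two terms add up to at least $q^5/S^3$. Since $|\Psi|/S\le1/R$ and $|\nabla q|\le|D^2\Psi|$, the last two are bounded by $Cq|D^2\Psi|/R$. The divergence integrates to zero, so
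\[
\int q^5/S^3\le C\|\nabla\Psi\|_2\|D^2\Psi\|_2/R .
\]
Fatou's lemma extends this to $H^2$ and then to $\kappa=0$. Where $|w|>R$ we have $S^2\le2q^2$, and therefore
\begin{equation}
\int_{|w|>R}|\nabla\Psi|^2\le CB^2/R . \label{node}
\end{equation}

Where $\Lambda>\lambda$, the larger of the two terms of $\Lambda$ exceeds $\lambda/2$. If it is the first we use (\ref{node}). If it is the second then $\rho\Lambda\le2g|\Psi|\le4g^2/\lambda$. Since also $\int\rho\Lambda\le CB^2$, we obtain
\[
\int_{\Lambda>\lambda}\rho\Lambda\le CB^2\min(1,\lambda^{-1/2}).
\]
For $\tau>0$ let $\mu=\min(1,\tau\Lambda)$, with $\mu=1$ on the nodes. Integrating the last bound over $\lambda$, first against $\tau\,d\lambda$ on $(0,1/\tau)$ and then against $\lambda^{-2/3}d\lambda$ on $(0,\infty)$, gives
\begin{equation}
\int\rho\mu^2\le\tau\int\rho\Lambda\mu\le CB^2\tau^{3/2},\qquad\int\rho\Lambda^{4/3}\le CB^2. \label{tails}
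\end{equation}
No assumption has been made on the shape of the nodal set.

\section{A uniform universality class}

Our goal here is to bound the error of a single step by something of smaller order than $h$, with no constant that diverges as $\eps\to0$. Let $\Psi$ be regular, and set
\[
\tau=(1+\eps)h\le1,\qquad\Omega=B^2\sqrt\tau+\omega(\sqrt\tau).
\]
The symbol $\|\cdot\|_1$ denotes the $L^1$ norm, or the total variation norm of a measure. We work at a time $t=t_k$ and use the previous section with $\Psi'=\Psi=\Psi_t$.

All first order changes of $\rho$ are expressed by the function $f=\bar\Psi\nabla^2\Psi+|\nabla\Psi|^2$:
\[
\partial_t\rho=-\im f,\qquad\nabla^2\rho=2\re f,\qquad F:=\nabla\cdot(\rho b)=\re(cf).
\]
We have $|f|\le C\rho\Lambda$. The Cauchy--Schwarz inequality and (\ref{time}) give
\begin{equation}
\|f_{t'}(\cdot+z)-f_t\|_1\le C\Omega\qquad\text{for }|z|\le\sqrt\tau,\quad|t'-t|\le\tau. \label{modf}
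\end{equation}

\paragraph{Removing the large jumps}
Let $G$ be the set where $\Psi\ne0$ and $\tau\Lambda\le c_0$, less the null set excluded in (\ref{Lip}). For a small enough $c_0=c_0(d)\le1$ the displacement $hb$ is $\frac12$-Lipschitz on $G$. It is also bounded there by $\tau\sqrt\Lambda\le\sqrt\tau$. By Kirszbraun's theorem, followed by projection onto a ball, it extends to a $\frac12$-Lipschitz field $\beta$ on $\mathbb R^d$ with $|\beta|\le\sqrt\tau$. The map $Q(x)=x+\beta(x)$ is then a bi-Lipschitz bijection, with Jacobian $2^{-d}\le J\le(3/2)^d$.

Functions that agree on a set have the same approximate derivative almost everywhere on it \cite{EG}. Thus almost everywhere on $G$ the quotient rule gives $\nabla\beta=h\re[c(D^2\Psi/\Psi-w\otimes w)]$, and so
\begin{equation}
\rho\nabla\cdot\beta+\beta\cdot\nabla\rho=hF\qquad\text{on }G. \label{onG}
\end{equation}
On $G$ we have $\mu=\tau\Lambda$, and off $G$ we have $\mu\ge c_0$. Consequently, almost everywhere,
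\begin{equation}
|\beta|^2\le C\tau\mu,\quad|\nabla\beta|+|J-1|\le C\mu,\quad|J-1-\nabla\cdot\beta|\le C\mu^2 . \label{beta}
\end{equation}
Write $Q_\#\rho$ for the image of $\rho$ under $Q$. By (\ref{tails}), replacing the true drift by $\beta$ costs at most
\begin{equation}
\|(\mathrm{id}+hb)_\#\rho-Q_\#\rho\|_1\le2\int_{G^c}\rho\le CB^2\tau^{3/2}. \label{jumps}
\end{equation}

\paragraph{The effect of the drift}
Let $\sigma=\rho-hF$. A change of variables gives $\|Q_\#\rho-\sigma\|_1=\|J\,\sigma\circ Q-\rho\|_1$, and we split
\begin{align}
J\,\sigma\circ Q-\rho={}&J(\rho\circ Q-\rho-\beta\cdot\nabla\rho)+[J(\rho+\beta\cdot\nabla\rho)-\rho-hF]\nonumber\\
&-h(J-1)F-hJ(F\circ Q-F). \label{split}
\end{align}

For the first term write $\Psi\circ Q=\Psi+\beta\cdot\nabla\Psi+\zeta$. Since $Q^{-1}$ preserves null sets, (\ref{BH2}) and (\ref{beta}) give $|\zeta|\le C\tau\mu\,(g+g\circ Q)$ almost everywhere. Also $\|g\circ Q\|_2\le CB$. Now
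\[
\rho\circ Q-\rho-\beta\cdot\nabla\rho=2\re(\bar\Psi\zeta)+|\beta\cdot\nabla\Psi+\zeta|^2 ,
\]
and by (\ref{tails}) its norm is at most
\[
C\tau B\|\mu\Psi\|_2+C\tau\int\rho\Lambda\mu+C\tau^2B^2\le CB^2\tau^{3/2}.
\]

The second term of (\ref{split}) equals
\[
\rho(J-1-\nabla\cdot\beta)+(J-1)\beta\cdot\nabla\rho+(\rho\nabla\cdot\beta+\beta\cdot\nabla\rho-hF).
\]
Because $\mu\le\tau\Lambda$, each of $\rho\mu$, $|\beta\cdot\nabla\rho|$ and $h|F|$ is at most $C\tau\rho\Lambda$. The last bracket vanishes on $G$ by (\ref{onG}), and $\mu\ge c_0$ elsewhere. Hence the second and third terms of (\ref{split}) are both bounded by $C\tau\rho\Lambda\mu$, whose integral is at most $CB^2\tau^{3/2}$.

For the fourth term let $\tilde F$ be a mollification of $F$ at the scale $\sqrt\tau$. By (\ref{modf}),
\[
\|F-\tilde F\|_1+\sqrt\tau\,\|\nabla\tilde F\|_1\le C(1+\eps)\Omega .
\]
The maps $\mathrm{id}+\theta\beta$, $0\le\theta\le1$, are bijections with Jacobian at least $2^{-d}$. Integrating along them gives $\|\tilde F\circ Q-\tilde F\|_1\le C\sqrt\tau\|\nabla\tilde F\|_1$. Similarly $\|(F-\tilde F)\circ Q\|_1\le C\|F-\tilde F\|_1$. The fourth term thus has norm at most $C\tau\Omega$. With (\ref{jumps}) we have shown that
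\begin{equation}
\|(\mathrm{id}+hb)_\#\rho-(\rho-hF)\|_1\le C\tau\Omega . \label{drift}
\end{equation}

\paragraph{The effect of the fluctuations}
The step is completed by convolution with $\Gamma_{\eps h}$, where $\Gamma_a$ is the centered Gaussian with covariance $a$ times the identity. This cannot increase the error in (\ref{drift}). By (\ref{modf}) and the triangle inequality, a translation by $z$ changes $f$ by at most $C(1+|z|/\sqrt\tau)\Omega$. Hence $\|\Gamma_a*f-f\|_1\le C\Omega$ for $a\le\tau$. Using $\Gamma_{\eps h}*\rho=\rho+\int_0^{\eps h}\Gamma_a*\re f\,da$ we find, up to errors of norm $C\tau\Omega$,
\begin{equation}
\rho_tP_k\approx\rho_t+\eps h\re f-h\re(cf)=\rho_t-h\im f\approx\rho_{t+h}. \label{cancel}
\end{equation}
The last step uses (\ref{modf}) in the time variable. Thus
\[
e_k:=\|\rho_{t_k}P_k-\rho_{t_{k+1}}\|_1\le C\tau\Omega .
\]
A Markov kernel is a contraction in total variation, so the errors of successive steps at most add. There are at most $T/h$ steps, and we arrive at our first result.

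\medskip\noindent\textbf{(A)} \emph{For every regular state, every $\eps\ge0$, and every $h$ with $\tau=(1+\eps)h\le1$,}
\begin{equation}
\max_k\big\|p_k-|\Psi_{t_k}|^2\big\|_1\le\mathcal E:=\sum_ke_k\le C\,T(1+\eps)\big[B^2\sqrt\tau+\omega(\sqrt\tau)\big], \label{A}
\end{equation}
\emph{where $C$ depends only on $d$. In particular, for any $\alpha_0'>0$ the error tends to zero with $\Delta t$, uniformly for $\alpha_0'\le\alpha'\le\infty$.}
\medskip

If $\Psi_t$ is bounded in $H^3$ and $\partial_t\Psi_t$ in $H^1$, interpolation gives $\omega(\delta)=O(\delta)$. This is the case when $\Psi_0\in H^3$ and $V$, $\nabla V$ are bounded. The error is then $O((1+\eps)^{3/2}h^{1/2})$, so the class even contains limits with $\alpha'\to0$, provided $\eps^3h\to0$.

Some restriction at that end is necessary. In the oscillator ground state $w=-x$. If $\eps h\in(0,1)$ is held fixed as $h\to0$, the variance of each coordinate tends to $1/(2-\eps h)$ instead of $1/2$. We do not claim that the condition $\eps^3h\to0$ is optimal.

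The model of \cite{Caticha2019} has $\eps\propto h^2$ and drift $\im w$, without the osmotic part. Taking $c=-i$ above leaves the term $\eps h\re f$ uncancelled in (\ref{cancel}). This adds $CTB^2\eps$ to the bound (\ref{A}), so that model also yields the Born rule for every regular state.

\section{The Bohmian limit in any order}

Next we turn from probabilities at one instant to whole paths. Let $\Psi$ be regular, $\eps,\eps_*\in[0,\eps_0]$, and $(1+\eps_0)h\le1$. In this section $C$ may depend on $d,T,B,\eps_0$. Let $X$ be an exact process with parameter $\eps_*$. Run the chain (\ref{chain}) with parameter $\eps$, using the same $W$ and $Y_0=X_0$.

\paragraph{Discarding exceptional paths}
Let $\pi_k$ be the density of the measure $\min(\rho_{t_k}P_k,\rho_{t_{k+1}})$ with respect to $\rho_{t_k}P_k$. Using independent random numbers, retain a path at step $k+1$ with probability $\pi_k(Y_{k+1})$, and otherwise discard it for good. By induction, the distribution at time $t_k$ of the retained paths is bounded above by $\rho_{t_k}$. The probability lost in the next step is therefore at most $e_k/2$, and the total loss is at most $\mathcal E$. Retained paths almost surely avoid the nodes and the null sets in (\ref{Lip}).

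\paragraph{Growth of the separation}
Let $Z_k=Y_k-X_{t_k}$. Indicating the parameter of the drift by a superscript, we have
\begin{align*}
Z_k&=\sum_{j<k}h\,[b^\eps_{t_j}(Y_j)-b^\eps_{t_j}(X_{t_j})]+R_k,\\
R_k&=\sum_{j<k}\int_{t_j}^{t_{j+1}}[b^\eps_{t_j}(X_{t_j})-b^{\eps_*}_t(X_t)]\,dt+(\sqrt\eps-\sqrt{\eps_*})W_{t_k}.
\end{align*}
On retained paths (\ref{Lip}) bounds the $j$th term of the first sum by $a_j|Z_j|$, where $a_j=Ch[\Lambda_{t_j}(Y_j)+\Lambda_{t_j}(X_{t_j})]$. The discrete Gronwall inequality gives
\begin{equation}
\max_k|Z_k|\le\exp\Big(\sum_ja_j\Big)\max_k|R_k|,\qquad\Big\langle\mathbf 1_{\rm retained}\sum_ja_j\Big\rangle\le C. \label{Gron}
\end{equation}
The second bound holds because $\int\rho\Lambda\le C$, and both $X_{t_j}$ and the retained $Y_j$ have distributions bounded by $\rho_{t_j}$.

To estimate $R_k$ fix $t\in[t_j,t_{j+1}]$ and apply (\ref{Lip}) to $\Psi=\Psi_{t_j}$ and $\Psi'=\Psi_t$. Put $\bar\Lambda=\Lambda(X_{t_j})+\Lambda'(X_t)$. By (\ref{exact}), $|X_t-X_{t_j}|\le r_1+r_2$, where the drift contributes $r_1$ and the noise $r_2$, with $\langle r_1^2\rangle\le Ch^2$ and $\langle r_2^4\rangle\le Ch^2$. The difference $|w_{t_j}(X_{t_j})-w_t(X_t)|$ is also bounded by $2\bar\Lambda^{1/2}$. Since $\min(r_1\bar\Lambda,\bar\Lambda^{1/2})\le r_1^{1/2}\bar\Lambda^{3/4}$,
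\[
|w_{t_j}(X_{t_j})-w_t(X_t)|\le Cr_1^{1/2}\bar\Lambda^{3/4}+Cr_2\bar\Lambda+\Theta(X_{t_j})+\Theta'(X_t).
\]
H\"older's inequality with exponents $4$ and $4/3$, together with (\ref{tails}), bounds the expectations of the first two terms by $C\sqrt h$. For the last two use (\ref{time}):
\[
\langle\Theta(X_{t_j})\rangle\le\|\nabla(\Psi-\Psi')\|_2+\|\nabla\Psi\|_2\|\Psi-\Psi'\|_2\le C\sqrt h ,
\]
and likewise for $\Theta'$. Finally $|b^\eps-b^{\eps_*}|\le C|\sqrt\eps-\sqrt{\eps_*}|\,|w|$, and $\langle|w_t(X_t)|\rangle\le B$. Altogether
\begin{equation}
\big\langle\max_k|R_k|\big\rangle\le C\big(\sqrt h+|\sqrt\eps-\sqrt{\eps_*}|\big). \label{R}
\end{equation}
Apply Markov's inequality to $\sum a_j$ at the level $\frac12\log L$, and to $\max|R_k|$ at $\sqrt L$ times the bracket in (\ref{R}). Then (\ref{Gron}) gives our second result.

\medskip\noindent\textbf{(B)} \emph{For every regular state, all $\eps,\eps_*\in[0,\eps_0]$, $h\le1/(1+\eps_0)$ and $L\ge2$,}
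\begin{equation}
\Pr\Big\{\max_k|Y_k-X_{t_k}|>L\big(\sqrt h+|\sqrt\eps-\sqrt{\eps_*}|\big)\Big\}\le\frac C{\log L}+\mathcal E . \label{B}
\end{equation}
\emph{In particular, as $\Delta t\to0$ and $\alpha'\to\infty$, in either order or together, the ED path converges to the Bohmian path with the same starting point. Their distance is $O(\Delta t^{1/2}+\alpha'^{-1/2})$ in probability.}
\medskip

There is no ambiguity in speaking of \emph{the} Bohmian path. With $\eps=\eps_*$, eq.(\ref{B}) exhibits any exact process as a limit of the same functions of $X_0$ and $W$, or of $X_0$ alone when $\eps_*=0$. The exact process is therefore unique.

The power of $\alpha'$ cannot be improved. In the oscillator ground state the Bohmian particle is at rest, while for $\eps>0$ each coordinate of $X_t-X_0$ is Gaussian with variance $1-e^{-\eps t}$.

The proofs of A and B used only regularity and the continuity equation. They apply equally to the hybrid models of \cite{BC}, which have no quantum potential, on any time interval on which $\Psi$ is regular.

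\section{Rough states and the order of the limits}

Do we really need $H^2$, or is finite energy enough? We show that the answer depends on how the limits are taken.

\paragraph{The limit at fixed $\alpha'$}
Let $\eps>0$ be fixed, and let $\Psi$ be a solution that is merely continuous in $H^1$. Take an exact process $X$, write $[t]$ for the last instant $t_k\le t$, and put
\[
\theta_t=\eps^{-1/2}\big[b_t(X_t)-b_{[t]}(X_{[t]})\big],\qquad\tilde W_t=W_t+\int_0^t\theta_{t'}\,dt' .
\]
The points $X_{t_k}$ obey (\ref{chain}) exactly, with $\tilde W$ in place of $W$. F\"ollmer's inequality \cite[Proposition 1]{Lehec} states that adding an adapted drift $\theta$ to a Wiener process produces a relative entropy of at most $\frac12\langle\int|\theta|^2\rangle$ with respect to Wiener measure. We apply it conditionally on $X_0$. Pinsker's inequality then gives
\[
\max_k\|p_k-\rho_{t_k}\|_1^2\le\Big\langle\int_0^T|\theta_t|^2dt\Big\rangle .
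\]

To see that the right side tends to zero, note that $|\Psi|b=\re(c\bar\Psi\nabla\Psi/|\Psi|)$ is continuous in $t$ with values in $L^2$. This follows from dominated convergence along subsequences, because $\nabla\Psi=0$ almost everywhere on the nodes. Given $\kappa>0$, each $b_t$ is within $\kappa$ in $L^2(\rho_t)$ of a smooth field with compact support. By continuity the same field serves for nearby times. A partition of unity in time produces a bounded, uniformly continuous field $\hat b_t(x)$ with $\int\rho_t|b_t-\hat b_t|^2\le\kappa^2$ for all $t$. For $\hat b$ the corresponding integral tends to zero, since the paths are continuous. The upper limit for $b$ is then at most $6T\kappa^2/\eps$, and $\kappa$ is arbitrary.

\medskip\noindent\textbf{(C)} \emph{For fixed $\alpha'<\infty$ and every solution continuous in $H^1$, $\max_k\|p_k-|\Psi_{t_k}|^2\|_1\to0$ as $\Delta t\to0$.}

\paragraph{A joint limit}
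Now let $V=0$ and $d\ge2$, and fix
\[
1\le s<2,\qquad\gamma>\frac s{2-s}.
\]
Take $h=T/K$ with $K$ an integer, and fix any rule $\eps=\eps(h)$ with $0<\eps(h)=O(h^\gamma)$. We allow unnormalized $\Psi_0\neq0$, drawing $Y_0$ from $|\Psi_0|^2/\|\Psi_0\|_2^2$.

For a Lipschitz curve $y:[0,T]\to\mathbb R^d$ and an integer $n\ge1$, let $\mathcal U(y,n)$ be the set of $\Psi_0\in H^s$ such that, for some $K\ge n$,
\begin{equation}
\Pr\big\{|Y_k-y(t_k)|<1/n\ \text{ whenever }t_k\ge1/n\big\}>1-1/n . \label{U}
\end{equation}
We shall prove that the interior of $\mathcal U(y,n)$ is dense. The idea is to gather the probability into small clusters, merge them in a bounded number of steps, and carry the last cluster along $y$. This costs little in $H^s$ because the wave function is changed only on small cubes.

We start from a Schwartz solution with $\Psi_t(y(t))\ne0$ for all $t$. Such solutions are dense. Indeed, let $\Psi^{\rm G}$ be a Gaussian solution, which vanishes nowhere. For any Schwartz solution $\Psi$, the sum $\Psi+\zeta\Psi^{\rm G}$ has this property unless $\zeta$ lies on a certain Lipschitz curve in $\mathbb C$, which is a null set.

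Choose a compact set $A\subset\{\Psi_0\ne0\}$ of probability greater than $1-1/(4n)$. For a small $t_*>0$, $\Psi$ has no zeros on the compact set
\[
\mathcal K=\{(t,y(t)):0\le t\le T\}\cup\{(t,x):0\le t\le t_*,\ \operatorname{dist}(x,A)\le t_*\}.
\]
Thus $w$, $b$ and $1/\Psi$ are bounded on $\mathcal K$. Choose an exponent $\lambda$ and an integer $I\ge1$ with
\begin{equation}
\frac1{2-s}<\lambda<\frac{1+\gamma}2,\qquad\frac\lambda I<\lambda(2-s)-1 . \label{exps}
\end{equation}
This is possible by the assumption on $\gamma$, and it implies $\lambda>1$. Put $\ell=h^\lambda$ and $L_k=\ell^{1-k/I}$ for $0\le k\le I$. From now on $h$ is small, and $C$ may depend on everything except $h$.

\paragraph{Sites and their targets}
By the \emph{cube} of a point we mean the open cube of side $\ell$ centered on it. Let $\mathcal Z_0$ consist of the points of $\ell\mathbb Z^d$ whose closed cubes meet $A$. Given a site $z\in\mathcal Z_k$, define its target $z^+$ as follows. If $k+1<I$ it is a point of $L_{k+1}\mathbb Z^d$ nearest to $z+hb_{t_k}(z)$. If $k+1\ge I$ it is $y(t_{k+1})$. The targets form $\mathcal Z_{k+1}$.

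For $k<I$ the sites stay within $C(h+L_{I-1})$ of $A$, a distance that tends to zero. Hence all points $(t_k,z)$ lie in $\mathcal K$. The cubes of distinct sites of $\mathcal Z_k$ are disjoint, since $L_k\ge\ell$. Writing $a=z^+-z-hb_{t_k}(z)$, we have
\begin{equation}
\begin{array}{lll}
\#\mathcal Z_k\le CL_k^{-d},&|a|\le CL_{k+1}&\text{for }k<I,\\[2pt]
\#\mathcal Z_k=1,&|a|\le Ch&\text{for }k\ge I.
\end{array} \label{count}
\end{equation}

On the cube of $z\in\mathcal Z_k$, with $\xi=x-z$, consider
\begin{equation}
\chi(x)=\Psi_{t_k}(z)\exp\Big[w_{t_k}(z)\cdot\xi+\frac ih\Big(a\cdot\xi-\frac{|\xi|^2}2\Big)\Big].
\end{equation}
Its drift is $b_{t_k}(z)+(a-\xi)/h$. In one step this drift sends every point of the cube exactly to $z^+$.

Without the term proportional to $i/h$, $\chi$ would agree with $\Psi_{t_k}$ to first order at $z$. That term and its first two derivatives in $\xi/\ell$ are bounded by $C\ell(\ell+|a|)/h$, which tends to zero. Therefore, on the cube,
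\begin{equation}
\ell^j|D^j(\chi-\Psi_{t_k})|\le C\ell(\ell+|a|)/h,\qquad j=0,1,2. \label{size}
\end{equation}

Fix $\kappa\in(0,\frac12)$ with $(1-\kappa)^d>1-1/(4n)$. Call the concentric cube of side $(1-\kappa)\ell$ the \emph{inner cube}. Fix also an integer $\nu$ with
\begin{equation}
(\lambda-1)\nu-d/2-2>\lambda . \label{nu}
\end{equation}
There is a smooth function $\psi_{k,z}$, supported in the cube, with three properties: it equals $\chi-\Psi_{t_k}$ on the inner cube, it obeys the bounds (\ref{size}), and it is orthogonal to all polynomials of degree less than $\nu$. To obtain it, rescale to the unit cube and multiply by a fixed cutoff. Then cancel the moments with fixed bumps that are supported outside the inner cube and are dual to the monomials.

\paragraph{The perturbation is small}
Let $\psi_k=\sum_{z\in\mathcal Z_k}\psi_{k,z}$. The supports are disjoint, so interpolation between $L^2$ and $H^2$ gives
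\[
\|\psi_k\|_{H^s}\le C(\#\mathcal Z_k)^{1/2}\,\ell^{d/2+1-s}\,(\ell+\max|a|)/h .
\]
We insert (\ref{count}) and use $d\ge2$. For $k<I$ the bound is at most
\[
C\ell^{-1/I}(\ell/L_k)^{d/2-1}\ell^{2-s}/h\le Ch^{\lambda(2-s)-1-\lambda/I}.
\]
For $k\ge I$ it is at most $C\ell^{2-s}$, and these terms add up to at most $Ch^{\lambda(2-s)-1}$. Both exponents are positive by (\ref{exps}). Hence, with $U(t)=e^{it\nabla^2/2}$,
\begin{equation}
\tilde\Psi_0:=\Psi_0+\sum_{k<K}U(-t_k)\psi_k\longrightarrow\Psi_0\quad\text{in }H^s\text{ as }h\to0 . \label{pert}
\end{equation}

\paragraph{The perturbation steers the chain}
At time $t_k$ the new solution $\tilde\Psi$ equals $\chi$ on each inner cube, apart from the terms $U(t_k-t_j)\psi_j$ with $j\ne k$. These are negligible, for the following reason. All cubes lie in a fixed ball. On that ball, for $h\le|t|\le T$, the derivatives of order $m$ of the kernel $(2\pi it)^{-d/2}e^{i|x-x'|^2/2t}$ are bounded by $Ch^{-d/2-m}$. Expand the kernel and its $x$-gradient in $x'$ about each site. The vanishing moments leave only the Taylor remainder of order $\nu$. Since $\|\psi_j\|_1\le C$, we get on the ball
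\[
\sum_{j\ne k}\big(|U(t_k-t_j)\psi_j|+|\nabla U(t_k-t_j)\psi_j|\big)\le\frac Ch\,\ell^\nu h^{-d/2-\nu-1}=o(\ell)
\]
by (\ref{nu}). Moreover $|\chi|\ge1/C$ and $|\nabla\chi|\le C/h$. So $\tilde\Psi_{t_k}$ has no zeros on the inner cube, and its drift $\tilde b$ satisfies there
\begin{equation}
x+h\tilde b_{t_k}(x)=z^++o(\ell), \label{steer}
\end{equation}
uniformly in $k$, $z$ and $x$.

Each fluctuation has variance $\eps h=O(h^{1+\gamma})$ per coordinate. By (\ref{exps}) this is smaller than $\ell^2$ by a positive power of $h$. The Gaussian tail bound shows that, with probability tending to one, none of the $K$ fluctuations exceeds $\ell/8$. In that event (\ref{steer}) implies that a chain which starts in an inner cube passes from inner cube to inner cube. For $k\ge I$ it is then within $\ell/4$ of $y(t_k)$, and for small $h$ this covers all $t_k\ge1/n$.

By (\ref{pert}) and the uniform continuity of $\rho_0$, the probability of starting in an inner cube has lower limit at least $(1-1/(4n))^2>1-1/n$. Thus $\tilde\Psi_0$ satisfies (\ref{U}) for all large $K$.

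\paragraph{Such states are generic}
Keep $K$ fixed. Since $\eps>0$, the chain has a joint density proportional to
\[
|\Psi_0(x_0)|^2\prod_{k<K}\Gamma_{\eps h}\big(x_{k+1}-x_k-hb_{t_k}(x_k)\big).
\]
Suppose that initial states converge to $\tilde\Psi_0$ in $H^s$. Then the solutions converge in $H^1$ at each $t_k$. Along a subsequence their drifts converge almost everywhere on the inner cubes, where $\tilde\Psi_{t_k}\neq0$. So the joint densities converge almost everywhere on the set of paths that stay in inner cubes. By Fatou's lemma the probability of this set is lower semicontinuous at $\tilde\Psi_0$. Hence $\tilde\Psi_0$ is an interior point of $\mathcal U(y,n)$, and by (\ref{pert}) the interior is dense.

Finally, intersect these interiors over all $n$, and over a countable family of Lipschitz curves that is uniformly dense among the continuous curves. By Baire's theorem the intersection is a dense $G_\delta$ set. Given a continuous curve $y$, choose curves $y_n\to y$ from the family and take $K_n$ from the definition of $\mathcal U(y_n,n)$. This proves our last result.

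\medskip\noindent\textbf{(D)} \emph{Let $V=0$, $d\ge2$, $1\le s<2$, and $0<\eps(h)=O(h^\gamma)$ with $\gamma>s/(2-s)$. There is a dense $G_\delta$ set of initial states in $H^s$ with the following property. For every continuous curve $y:[0,T]\to\mathbb R^d$ there are time steps $h_n\to0$ along which}
\[
\max_{t_k\ge t'}|Y_k-y(t_k)|\to0\quad\text{in probability, for every }t'\in(0,T].
\]
\emph{In particular, every point mass is a weak limit point of the ED distribution at time $T$, and the Born rule fails.}
\medskip

The construction is unchanged if the drift is $\im w$ alone. Since $\gamma=2$ is allowed for $s<4/3$, statement D applies to the model of \cite{Caticha2019} and to generic free states of finite energy. We have not determined what happens to rough states when $\eps\to0$ more slowly than D requires.

To summarize, for $H^2$ states the quantum universality class is uniform all the way to its Bohmian end, and the order of limits prescribed in \cite{BC} can be dropped. In every $H^s$ with $1\le s<2$ that order still yields the Born rule, but it cannot be dropped, even for free particles.

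\begin{thebibliography}{99}

\bibitem{Caticha2011} A. Caticha, J. Phys. A \textbf{44}, 225303 (2011); arXiv:1005.2357.

\bibitem{CBR} A. Caticha, D. Bartolomeo and M. Reginatto, AIP Conf. Proc. \textbf{1641}, 155 (2015); arXiv:1412.5629.

\bibitem{BC} D. Bartolomeo and A. Caticha, ``Trading drift and fluctuations in entropic dynamics: quantum dynamics as an emergent universality class'', J. Phys.: Conf. Ser. \textbf{701}, 012009 (2016).

\bibitem{Caticha2019} A. Caticha, ``The Entropic Dynamics approach to Quantum Mechanics'', Entropy \textbf{21}, 943 (2019); arXiv:1908.04693.

\bibitem{Nelson} E. Nelson, Phys. Rev. \textbf{150}, 1079 (1966).

\bibitem{Davidson} M. Davidson, Lett. Math. Phys. \textbf{3}, 271 (1979); arXiv:quant-ph/0112063.

\bibitem{BohmHiley} D. Bohm and B. J. Hiley, Phys. Rep. \textbf{172}, 93 (1989).

\bibitem{Bacciagaluppi} G. Bacciagaluppi, ``Nelsonian mechanics revisited'', arXiv:quant-ph/9811040.

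\bibitem{Carlen} E. A. Carlen, Commun. Math. Phys. \textbf{94}, 293 (1984).

\bibitem{Berndl} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi and N. Zangh\`{\i}, Commun. Math. Phys. \textbf{173}, 647 (1995); arXiv:quant-ph/9503013.

\bibitem{TT} S. Teufel and R. Tumulka, Commun. Math. Phys. \textbf{258}, 349 (2005).

\bibitem{Hardel} V. Hardel, P.-A. Hervieux and G. Manfredi, ``Relaxation to quantum equilibrium and the Born rule in Nelson's stochastic dynamics'', arXiv:2305.04084.

\bibitem{Carosso} A. Carosso, ``Simulating Nelsonian quantum field theory'', arXiv:2307.03188.

\bibitem{Cortopassi} T. Cortopassi, ``An explicit Euler method for Sobolev vector fields with applications to the continuity equation on non cartesian grids'', arXiv:2402.04118.

\bibitem{Ciampa} G. Ciampa, T. Cortopassi, G. Crippa, R. D'Ambrosio and S. Spirito, ``A priori error estimates for the $\theta$-method for the flow of nonsmooth velocity fields'', arXiv:2506.02747.

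\bibitem{Dalalyan} A. S. Dalalyan, J. R. Stat. Soc. B \textbf{79}, 651 (2017).

\bibitem{Chen} S. Chen, S. Chewi, J. Li, Y. Li, A. Salim and A. R. Zhang, ``Sampling is as easy as learning the score'', arXiv:2209.11215.

\bibitem{CDL} G. Crippa and C. De Lellis, J. Reine Angew. Math. \textbf{616}, 15 (2008).

\bibitem{CJ} N. Champagnat and P.-E. Jabin, Ann. Probab. \textbf{46}, 1498 (2018).

\bibitem{Li} G. Li, Y. Wei, Y. Chi and Y. Chen, ``A sharp convergence theory for the probability flow ODEs of diffusion models'', arXiv:2408.02320.

\bibitem{Kato} T. Kato, Trans. Amer. Math. Soc. \textbf{70}, 195 (1951).

\bibitem{Trevisan} D. Trevisan, ``Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients'', Electron. J. Probab. \textbf{21}, no. 22 (2016).

\bibitem{BH} B. Bojarski and P. Haj{\l}asz, Studia Math. \textbf{106}, 77 (1993).

\bibitem{Bojarski} B. Bojarski, Proc. Steklov Inst. Math. \textbf{255}, 65 (2006).

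\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions} (CRC Press, 1992), Chapter 6.

\bibitem{Lehec} J. Lehec, ``Representation formula for the entropy and functional inequalities'', Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{49}, 885 (2013).

\end{thebibliography}
\end{document}
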